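\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{An elementary variational proof of the existence of the super-eight orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shibayama (2014 {\it Arch. Ration. Mech. Anal.} {\bf 214} 77--98) obtained a super-eight choreography of four equal masses in the plane by minimizing the action. We give a short, self-contained proof of his theorem.

Two explicit deformations exclude all collisions. A horizontal stretching, adapted from work of Yu, leaves only one possible binary collision at each end of the time interval. These are removed by freezing one Levi-Civita coordinate and changing the time. The proof uses no collision asymptotics, blow-up, averaging theorem or numerical bound on the action.
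\end{abstract}

\section{Main result}

The figure-eight solution of Chenciner and Montgomery \cite{CM00} prompted a search for other choreographies, that is, periodic motions in which all bodies follow one curve. An early example was Gerver's super-eight, a chain of three loops traversed by four equal masses (see \cite{CGMS}). Kapela and Zgliczy\'nski \cite{KZ03} verified its existence by computer, and Shibayama \cite{Sh14} gave the first variational proof. Yu \cite{Yu17} later constructed chain-shaped choreographies for any number of bodies. Section 3 of his paper discusses additional symmetries such as those of the super-eight.

In both variational approaches, almost all of the work goes into showing that a minimizer has no collision. They use the following tools.
\begin{description}
\item[Level estimate and averaging]
In \cite{Sh14}, total collision is excluded by comparing Gordon's lower bound \cite{G77} with the action of a test path. Binary collisions at interior times are excluded by the theorem of Ferrario and Terracini \cite{FT04}, which rests on Marchal's averaging method.

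\item[Strong force and scaling]
For a binary collision at a boundary time, \cite{Sh14} applies Tanaka's rescaling \cite{T93} to minimizers of strong-force approximations. Three limiting regimes arise, and one of them needs a Taylor expansion of the regularized solution.

\item[Monotonicity and blow-up]
In \cite{Yu17}, horizontal monotonicity reduces the problem to binary collisions at boundary times, once motion on a vertical line has been excluded in an appendix. These collisions are treated with Sundman's asymptotics, a blow-up, a comparison with Keplerian arcs (see \cite{FGN}), and a separate deformation for one exceptional direction of approach. See also \cite[Section 2]{Yu16}, and \cite{CY26} for a recent version of the local argument in the restricted problem.
\end{description}

We use Shibayama's boundary value problem, which joins a rhombus to a rectangle, and Yu's idea of pulling the bodies apart horizontally. We make the latter quantitative: the horizontal gaps between the bodies open at least linearly in time. With this bound, a single explicit comparison path removes a boundary collision (Lemma \ref{lem:freeze}). It is built from the minimizer itself, and the equations of motion are not used until all collisions have been excluded. Apart from the direct method and elementary facts about ODEs, we need only Fatou's lemma and the Cauchy--Schwarz inequality.

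The comparison path is written in the coordinates of Levi-Civita \cite{LC}. These have been applied to minimizers by Soave and Terracini \cite{ST}, and to the action functional itself by Barutello, Ortega and Verzini \cite{BOV}. The underlying picture, a short cut past the vertex of the Kepler cone, is explained by Montgomery \cite{Mo}. What appears to be new is the freezing of one coordinate and its combination with the linear bound.

For $(x,y)\in\mathbb{R}^2$ write
\[
P_x(x,y)=x,\quad P_y(x,y)=y,\quad R_x(x,y)=(x,-y),\quad R_y(x,y)=(-x,y).
\]
Four unit masses in the plane move according to
\begin{equation}\label{4bd}
\ddot q_k=-\sum_{j\ne k}\frac{q_k-q_j}{|q_k-q_j|^3},\qquad q_k\in\mathbb{R}^2,\quad k=1,2,3,4.
\end{equation}

\begin{theorem}[Shibayama \cite{Sh14}]\label{main}
The system \eqref{4bd} has a $2\pi$-periodic solution without collisions which satisfies
\begin{equation}\label{signs}
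P_yq_1(0)>0,\quad P_xq_2(0)>0,\quad P_xq_1(\pi/4)>0,\quad P_yq_1(\pi/4)<0
\end{equation}
and, for all $t\in\mathbb{R}$,
\begin{align}
q_1(t)&=R_yq_1(-t)=R_xq_2(\pi/2-t), & q_2(t)&=R_xq_2(-t),\label{par}\\
q_1(t)&=-q_3(t), & q_2(t)&=-q_4(t).\label{sym}
\end{align}
\end{theorem}

These symmetries give $q_{k+1}(t)=q_k(t+\pi/2)$, with indices modulo $4$, so the solution is a simple choreography. As in \cite{Sh14}, the theorem does not assert uniqueness, or identity with the numerically computed orbit.

Section \ref{sec:min} constructs a minimizer and shows that the theorem follows if it has no collision. Section \ref{sec:int} eliminates total and interior collisions, and Section \ref{sec:bd} eliminates the two that remain.

\section{Symmetry and existence of a minimizer}\label{sec:min}

Put $T=\pi/4$, $q_k=(x_k,y_k)$ and $\gamma=(q_1,q_2)$. Under the constraint \eqref{sym}, the system \eqref{4bd} is equivalent to $\ddot\gamma=\nabla U(\gamma)$, where
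\[
U(q_1,q_2)=\frac1{4|q_1|}+\frac1{4|q_2|}+\frac1{|q_2-q_1|}+\frac1{|q_2+q_1|}.
\]
A collision is a zero of one of the four denominators, and there we set $U=+\infty$. We shall use the following observation twice.
\begin{itemize}
\item[$(\ast)$] Keep $y_1,y_2$ fixed and replace $x_1,x_2$ by numbers satisfying
\[
\tilde x_1\ge|x_1|,\qquad \tilde x_2-\tilde x_1\ge|x_2-x_1|.
\]
Then none of the four terms of $U$ increases.
\end{itemize}
Indeed, the triangle inequality also gives $\tilde x_2\ge|x_2|$ and $\tilde x_2+\tilde x_1\ge|x_2+x_1|$.

For $l>0$, let $\Gamma_l$ be the set of paths $\gamma\in H^1([0,l],(\mathbb{R}^2)^2)$ with
\begin{gather}
x_1(0)=y_2(0)=0,\qquad q_2(l)=R_xq_1(l),\label{bc}\\
y_1(0)\ge0,\qquad y_1(l)\le0.\label{ineq}
\end{gather}
The action of such a path is
\[
\mathcal J(\gamma)=\int_0^l\Big(\frac12|\dot\gamma|^2+U(\gamma)\Big)dt\in(0,+\infty].
\]

\begin{proposition}\label{p:min}
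There is a path $\gamma\in\Gamma_T$ of finite action such that
\begin{enumerate}
\item[\rm(a)] $\mathcal J(\gamma)\le\mathcal J(\eta)$ for every $l\ge T$ and every $\eta\in\Gamma_l$;
\item[\rm(b)] $x_1$ is nondecreasing, $x_2$ is nonincreasing, and $0\le x_1\le x_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
The path $q_1=(\sin t,\cos3t)$, $q_2=(\cos t,\sin3t)$ belongs to $\Gamma_T$ and has no collision, so $\inf_{\Gamma_T}\mathcal J$ is finite. On $\Gamma_T$, the relations
\[
x_1(0)=0,\quad x_2(T)=x_1(T),\quad y_2(0)=0,\quad y_1(T)=-y_2(T)
\]
bound $\|\gamma\|_{L^\infty}$ by a constant times $\|\dot\gamma\|_{L^2}$. A minimizing sequence is therefore bounded in $H^1$, and a subsequence converges weakly and uniformly to some $\gamma\in\Gamma_T$. By weak lower semicontinuity of the kinetic term and Fatou's lemma for the potential term, $\gamma$ minimizes $\mathcal J$ on $\Gamma_T$.

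Keep $y_1,y_2$ and replace $x_1,x_2$ by
\[
\tilde x_1(t)=\int_0^t|\dot x_1|\,ds,\qquad
\tilde x_2(t)=\tilde x_1(T)+\int_t^T|\dot x_2|\,ds.
\]
The new path lies in $\Gamma_T$, satisfies (b), and has the same kinetic energy. Moreover $\tilde x_1\ge|x_1|$ and
\[
\tilde x_2(t)-\tilde x_1(t)=\int_t^T(|\dot x_1|+|\dot x_2|)\,ds\ge|x_2(t)-x_1(t)|.
\]
By $(\ast)$ it is again a minimizer, and we rename it $\gamma$.

Finally, let $\eta\in\Gamma_l$ with $k=l/T\ge1$. The path $t\mapsto k^{-2/3}\eta(kt)$ lies in $\Gamma_T$ and has action $k^{-1/3}\mathcal J(\eta)\le\mathcal J(\eta)$. This gives (a).
\end{proof}

From now on, $\gamma$ denotes this minimizer.

\begin{proposition}\label{p:ext}
If $\gamma$ has no collision on $[0,T]$, then it extends to a solution with all the properties in Theorem \ref{main}.
\end{proposition}

\begin{proof}
The four vectors
\begin{align*}
q_1(0)&=(0,y_1(0)), & q_1(T)+q_2(T)&=(2x_1(T),0),\\
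q_2(0)&=(x_2(0),0), & q_1(T)-q_2(T)&=(0,2y_1(T))
\end{align*}
are nonzero. Together with \eqref{ineq} and Proposition \ref{p:min}(b), this proves \eqref{signs}. In particular the inequalities \eqref{ineq} are strict, so $\gamma$ is a critical point of $\mathcal J$ on the linear space defined by \eqref{bc}.

The orthogonal involutions
\[
A(q_1,q_2)=(R_yq_1,R_xq_2),\qquad B(q_1,q_2)=(R_xq_2,R_xq_1)
\]
preserve $U$, and \eqref{bc} says that $A\gamma(0)=\gamma(0)$ and $B\gamma(T)=\gamma(T)$. The vanishing of the first variation shows that $\gamma$ is a smooth solution of $\ddot\gamma=\nabla U(\gamma)$ on $[0,T]$, and that $\dot\gamma(0)$ and $\dot\gamma(T)$ are orthogonal to the fixed spaces of $A$ and $B$, respectively. Thus $A\dot\gamma(0)=-\dot\gamma(0)$ and $B\dot\gamma(T)=-\dot\gamma(T)$.

By uniqueness for the initial value problem, the maximal collision-free solution extending $\gamma$ satisfies
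\[
\gamma(t)=A\gamma(-t)=B\gamma(2T-t).
\]
Its interval of definition is symmetric about both $0$ and $T$, and hence equals $\mathbb{R}$. These identities give \eqref{par}, and also $\gamma(t+2T)=BA\gamma(t)$. Since $BA(q_1,q_2)=(q_2,-q_1)$ has order four, $8T=2\pi$ is a period. We define $q_3,q_4$ by \eqref{sym}.
\end{proof}

\section{Elimination of total and interior collisions}\label{sec:int}

\begin{proposition}\label{p:gap}
There is a constant $c>0$ such that
\begin{equation}\label{gap}
x_1(t)\ge ct,\qquad x_2(t)-x_1(t)\ge c(T-t)\qquad(0\le t\le T).
\end{equation}
Consequently $q_2$ and $q_1+q_2$ never vanish, and the only possible collisions are $q_1(0)=0$ and $q_1(T)=q_2(T)$.
\end{proposition}

\begin{proof}
Fix $0\le a<b\le T$. Let $\varphi$ be $0$ on $[0,a]$, affine on $[a,b]$, and $1$ on $[b,T]$. For $\varepsilon>0$, replace $(x_1,x_2)$ by $(x_1+\varepsilon\varphi,\,x_2+\varepsilon)$. The new path lies in $\Gamma_T$. Since $0\le x_1\le x_2$ and $0\le\varphi\le1$, observation $(\ast)$ shows that no term of $U$ increases. The second term decreases by
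\[
g_\varepsilon=\frac1{4|q_2|}-\frac1{4|q_2+(\varepsilon,0)|}\ge0.
\]
Here $q_2\ne0$ almost everywhere, because the action is finite. By minimality, the integral of $g_\varepsilon$ is at most the change in the kinetic part of the action:
\begin{equation}\label{stretch}
\int_0^Tg_\varepsilon\,dt\le\varepsilon\,\frac{x_1(b)-x_1(a)}{b-a}+\frac{\varepsilon^2}{2(b-a)}.
\end{equation}

Suppose that $x_2\equiv0$, and hence $x_1\equiv0$. Divide \eqref{stretch} by $\varepsilon^2$ and let $\varepsilon\to0$. Fatou's lemma gives
\[
\int_0^T\frac{dt}{8|y_2|^3}\le\frac1{2(b-a)}.
\]
But $y_2(0)=0$ implies $|y_2(t)|\le\|\dot y_2\|_{L^2}\,t^{1/2}$, so this integral diverges. Therefore $x_2\not\equiv0$.

Now divide \eqref{stretch} by $\varepsilon$ and let $\varepsilon\to0$. Fatou's lemma gives
\[
0<c:=\int_0^T\frac{x_2}{4|q_2|^3}\,dt\le\frac{x_1(b)-x_1(a)}{b-a},
\]
and $c$ does not depend on $a,b$. The choice $[a,b]=[0,t]$ gives the first inequality in \eqref{gap}. The choice $[a,b]=[t,T]$ gives the second, because $x_2(t)\ge x_2(T)=x_1(T)$. Adding the two yields $x_1+x_2\ge x_2\ge cT$, and the last assertion follows.
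\end{proof}

\section{Elimination of boundary collisions}\label{sec:bd}

\begin{proposition}\label{p:bd}
The minimizer satisfies $q_1(0)\ne0$ and $q_1(T)\ne q_2(T)$.
\end{proposition}

One lemma covers both ends. Given $\mu>0$ and a continuous function $W:(\mathbb{R}^2)^2\to[0,+\infty]$, put
\[
\mathcal I(w,p)=\int\Big(\frac12|\dot w|^2+\frac12|\dot p|^2+\frac{\mu}{|w|}+W(w,p)\Big)dt,
\]
where the integral is taken over the interval on which the path $(w,p)$ is defined.

\begin{lemma}\label{lem:freeze}
Let $(w,p)\in H^1([0,T],(\mathbb{R}^2)^2)$ satisfy $\mathcal I(w,p)<\infty$ and, for some $\kappa>0$,
\[
w(0)=0,\qquad P_xw(t)\ge\kappa t\quad(0\le t\le T).
\]
Assume that $W$ is finite and $C^1$ near $(0,p(0))$. Then for every sufficiently small $\varepsilon>0$ there are $l\ge T$ and $(w^*,p^*)\in H^1([0,l],(\mathbb{R}^2)^2)$ such that
\[
w^*(0)=(0,\varepsilon^2),\qquad p^*(0)=p(0),\qquad (w^*,p^*)(l)=(w,p)(T),
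\]
and $\mathcal I(w^*,p^*)<\mathcal I(w,p)$.
\end{lemma}

\begin{proof}
The letter $C$ denotes constants independent of $\varepsilon$. Put $r=|w|$ and introduce the Levi-Civita coordinates
\[
u=\sqrt{(r+P_yw)/2},\qquad v=\sqrt{(r-P_yw)/2}.
\]
They are continuous on $[0,T]$ and vanish at $0$. On $(0,T]$ we have $P_xw>0$, so there they are positive and locally absolutely continuous. They satisfy
\begin{equation}\label{LC}
w=(2uv,\,u^2-v^2),\qquad r=u^2+v^2,\qquad \tfrac12|\dot w|^2=2r(\dot u^2+\dot v^2).
\end{equation}
For $0<\varepsilon<u(T)$, let $\delta>0$ be the first time at which $u=\varepsilon$. Then $\kappa\delta\le P_xw(\delta)=2\varepsilon v(\delta)$. Since $v$ is bounded and $1/r$ is integrable (the action is finite), we obtain
\begin{equation}\label{small}
\delta\le C\varepsilon,\qquad S:=\int_0^\delta\frac{dt}{r}\longrightarrow0\quad(\varepsilon\to0).
\end{equation}

\emph{The comparison path.} Freeze $u$ at the value $\varepsilon$ until time $\delta$:
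\[
\tilde w=\begin{cases}(2\varepsilon v,\ \varepsilon^2-v^2)&\text{on }[0,\delta],\\ w&\text{on }[\delta,T].\end{cases}
\]
This path is continuous and starts at $(0,\varepsilon^2)$. The ratio $\lambda=|\tilde w|/r$ is continuous on $(0,T]$ and equals $1$ on $[\delta,T]$. On $(0,\delta]$ we have $|\tilde w|=\varepsilon^2+v^2$ and $0<u\le\varepsilon$, so
\begin{equation}\label{close}
0\le\lambda-1\le\frac{\varepsilon^2}{r},\qquad |\tilde w-w|\le2\varepsilon v+\varepsilon^2\le C\varepsilon.
\end{equation}
In particular $\lambda$ is integrable. The new time $\tau(t)=\int_0^t\lambda\,ds$ is a homeomorphism of $[0,T]$ onto an interval $[0,l]$ with $l\ge T$, and a $C^1$ diffeomorphism away from $0$. Define
\[
w^*(\tau(t))=\tilde w(t),\qquad p^*(\tau(t))=p(t).
\]
This path is continuous on $[0,l]$, locally absolutely continuous on $(0,l]$, and has the required endpoints.

\emph{Its action.} Changing variables back to $t$ gives
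\[
\mathcal I(w^*,p^*)=\int_0^T\Big(\frac{|\dot{\tilde w}|^2}{2\lambda}+\frac{|\dot p|^2}{2\lambda}+\frac{\lambda\mu}{|\tilde w|}+\lambda W(\tilde w,p)\Big)dt.
\]
On $[\delta,T]$ the integrand is that of $\mathcal I(w,p)$. On $(0,\delta)$ we compare the four terms one by one:
\begin{align*}
\frac{|\dot{\tilde w}|^2}{2\lambda}&=\frac{2|\tilde w|\dot v^2}{\lambda}=2r\dot v^2=\frac12|\dot w|^2-2r\dot u^2,\\
\frac{|\dot p|^2}{2\lambda}&\le\frac12|\dot p|^2,\\
\frac{\lambda\mu}{|\tilde w|}&=\frac{\mu}{|w|},\\
\lambda W(\tilde w,p)&\le W(w,p)+C\varepsilon+\frac{C\varepsilon^2}{r}.
\end{align*}
The first line uses \eqref{LC}. The last follows from \eqref{close}: for small $\varepsilon$, both $(w,p)$ and $(\tilde w,p)$ stay during $[0,\delta]$ in a fixed ball about $(0,p(0))$ on which $W$ is bounded and Lipschitz.

By \eqref{small}, the two error terms have integral $C\varepsilon\delta+C\varepsilon^2S=O(\varepsilon^2)$. On the other hand, the Cauchy--Schwarz inequality gives
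\[
\varepsilon^2\le\Big(\int_0^\delta|\dot u|\,dt\Big)^2\le S\int_0^\delta r\dot u^2\,dt.
\]
Hence
\[
\mathcal I(w^*,p^*)-\mathcal I(w,p)\le\varepsilon^2\Big(C-\frac2S\Big).
\]
Since $S\to0$, the right side is negative for small $\varepsilon$. In particular the derivative of $(w^*,p^*)$ is square integrable, so this path belongs to $H^1$.
\end{proof}

We now prove Proposition \ref{p:bd}, one end at a time.

\paragraph{The collision at $t=0$.}
Suppose that $q_1(0)=0$, and take $(w,p)=(q_1,q_2)$. Then $\mathcal J=\mathcal I$ with
\[
\mu=\frac14,\qquad W(w,p)=\frac1{4|p|}+\frac1{|p-w|}+\frac1{|p+w|}.
\]
By Proposition \ref{p:gap}, $P_xw(t)\ge ct$ and $p(0)\ne0$. Thus $W$ is smooth near $(0,p(0))$, and Lemma \ref{lem:freeze} applies. The resulting path starts at $((0,\varepsilon^2),q_2(0))$ and ends at $\gamma(T)$, so it belongs to $\Gamma_l$ with $l\ge T$. Its action is smaller than $\mathcal J(\gamma)$, contrary to Proposition \ref{p:min}(a).

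\paragraph{The collision at $t=T$.}
Suppose that $q_1(T)=q_2(T)$. As in \cite{Sh14}, we pass to the sum and difference of the positions. Reversing time as well, set
\[
w(t)=\frac{(q_2-q_1)(T-t)}{\sqrt2},\qquad p(t)=\frac{(q_2+q_1)(T-t)}{\sqrt2}.
\]
The change of coordinates is orthogonal, and $\mathcal J$ becomes $\mathcal I$ with
\[
\mu=\frac1{\sqrt2},\qquad W(w,p)=\frac1{\sqrt2\,|p|}+\frac{\sqrt2}{4|p-w|}+\frac{\sqrt2}{4|p+w|}.
\]
We have $w(0)=0$, and Proposition \ref{p:gap} gives $P_xw(t)\ge ct/\sqrt2$ and $p(0)=(\sqrt2\,x_1(T),0)\ne0$. Apply Lemma \ref{lem:freeze} and transform back:
\[
q_1^*(t)=\frac{(p^*-w^*)(l-t)}{\sqrt2},\qquad q_2^*(t)=\frac{(p^*+w^*)(l-t)}{\sqrt2}.
\]
This path starts at $\gamma(0)$ and ends with
\[
q_1^*(l)=\big(x_1(T),-\varepsilon^2/\sqrt2\big),\qquad q_2^*(l)=R_xq_1^*(l).
\]
It therefore belongs to $\Gamma_l$ with $l\ge T$. Its action is smaller than $\mathcal J(\gamma)$, again contrary to Proposition \ref{p:min}(a).

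\medskip
This proves Proposition \ref{p:bd}. By Propositions \ref{p:gap} and \ref{p:bd}, the minimizer has no collision on $[0,T]$, and Theorem \ref{main} follows from Proposition \ref{p:ext}. \qed

\end{document}
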